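# A short proof of the efficiency of multistep predictor selection in unit root autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forecaster who fits an autoregression by least squares must choose both an order and a method, plug-in or direct. Ing, Lin and Yu proved that, in the presence of a unit root, accumulated prediction errors make the asymptotically best choice with probability 1. We give a short, self-contained proof under the same moment condition. After a random diagonal normalization, the estimation errors of the two methods have the same martingale form, and one rank-one recursion evaluates both. The argument also covers their information criteria and their expansions of the mean squared prediction errors.

## 1. Introduction

A multistep forecast can be made by iterating a fitted one-step model or by regressing directly on the present and past. Neither method is always better, and identifying the true order does not settle the choice; see Ing [5, 6]. Ing [6] showed how to select the order and the method together for stationary autoregressions. Ing, Lin and Yu [7] proved that his procedure remains asymptotically efficient under a unit root. This paper gives a simpler proof of that result, Theorem 3.4 of [7], and of the expansions on which it rests.

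Let the observations satisfy

$$x_{t+1}=\sum_{i=1}^{p+1}a_ix_{t+1-i}+\varepsilon_{t+1},\qquad 1-\sum_{i=1}^{p+1}a_iz^i=(1-z)\alpha(z),\tag{1.1}$$

where $a_{p+1}\ne0$ and $\alpha(z)=1-\alpha_1z-\dots-\alpha_pz^p$ has no zero in $|z|\le1$. Coefficients with larger indices are zero. We take $x_t=\varepsilon_t=0$ for $t<0$ and $x_0=\varepsilon_0$, which may be zero. The noise is adapted to a filtration $\{\mathcal F_t\}$. For some $\nu>2$ and some constant $C$, we assume $E|\varepsilon_0|^\nu<\infty$ and, for $t\ge0$,

$$E(\varepsilon_{t+1}\mid\mathcal F_t)=0,\qquad E(\varepsilon_{t+1}^2\mid\mathcal F_t)=\sigma^2>0,\qquad E(|\varepsilon_{t+1}|^\nu\mid\mathcal F_t)\le C.\tag{1.2}$$

This includes the setting of [7], where the noise is independent with bounded moments of some order above 2.

Fix a lead time $h\ge1$ and a working order $k$. Put $\mathbf x_t=(x_t,\dots,x_{t-k+1})'$, $\mathbf a=(a_1,\dots,a_k)'$ and $\mathbf e=(1,0,\dots,0)'$. Let $\mathsf C(\mathbf u)$ be the square matrix with first column $\mathbf u$, ones on the superdiagonal and zeros elsewhere. Define

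$$\check{\mathbf a}_n(h,k)=\Big(\sum_{t=k}^{n-h}\mathbf x_t\mathbf x_t'\Big)^{-1}\sum_{t=k}^{n-h}\mathbf x_tx_{t+h},\qquad \hat A_n=\mathsf C(\check{\mathbf a}_n(1,k)).$$

The plug-in predictor of $x_{n+h}$ is $\mathbf x_n'\hat A_n^h\mathbf e$, and the direct predictor is $\mathbf x_n'\check{\mathbf a}_n(h,k)$. We label them $(k,1)$ and $(k,2)$, and write $\hat x_{n+h}(k,j)$ for either.

Define $b_l$ by $\sum_l b_lz^l=1/\{(1-z)\alpha(z)\}$. If $k\ge p+1$ and $A=\mathsf C(\mathbf a)$, then $\mathbf x_{t+1}=A'\mathbf x_t+\mathbf e\varepsilon_{t+1}$. Hence $b_l=\mathbf e'A^l\mathbf e$ and

$$x_{t+h}=\mathbf x_t'A^h\mathbf e+\eta_t,\qquad \eta_t=\sum_{l=0}^{h-1}b_l\varepsilon_{t+h-l}.\tag{1.3}$$

Let $p_h$ be the position of the last non-zero entry of $A^h\mathbf e$. Then $1\le p_h\le p_1=p+1$. We call $(k,1)$ *correct* if $k\ge p_1$, and $(k,2)$ *correct* if $k\ge p_h$.

Accumulated prediction errors (APEs) were introduced by Rissanen [11]. Wei [12, 13] analyzed them for $h=1$, using a recursion of Lai and Wei [9]. Ing [6] adapted that recursion to multistep prediction of stationary series. The proof in [7] splits the error of each method into a stationary part, a unit root part and a cross term. It imports the first two from [6], [12] and Ing and Sin [8]. It also uses laws of the iterated logarithm, Móricz's maximal inequality, and two lemmas proved in a separate manuscript.

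We do not make this split. We rescale the differences by $\sqrt n$ and the level by its own root sum of squares, as Lin and Wei [10] did for one-step prediction. In these coordinates both the design matrix and the fitted companion matrix converge almost surely to constants. The recursion can then be applied once, to the whole regressor vector and to both methods. The only probabilistic tools needed for the main theorem are the Burkholder–Davis–Gundy inequality and the Borel–Cantelli lemma.

Section 2 defines the losses and relates them to mean squared prediction errors (MSPEs). Section 3 states the main theorem, and Section 4 treats the information criteria of [7]. Appendix A contains the entire proof of the main theorem. Appendices B and C prove the results of Sections 4 and 2, respectively.

## 2. Losses and MSPEs of the two predictors

Let $s_t=x_t-x_{t-1}$, $\mathbf s_t(m)=(s_t,\dots,s_{t-m+1})'$ and $\mathbf s_t=\mathbf s_t(k-1)$. Put

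$$\Gamma=\lim_{t\to\infty}E\mathbf s_t\mathbf s_t',\qquad \boldsymbol\alpha=(\alpha_1,\dots,\alpha_{k-1})',\qquad S=\mathsf C(\boldsymbol\alpha),$$

$$M=\sum_{l=0}^{h-1}b_lS^{h-1-l},\qquad \lambda=\sum_{l=0}^{h-1}b_l.$$

The matrix $\Gamma$ is positive definite, because a non-zero combination of differences has a non-zero coefficient on the latest innovation it involves. The losses of the correct predictors are

$$L_{1,h}(k)=\sigma^2\{2\lambda^2+\operatorname{tr}(\Gamma M\Gamma^{-1}M')\},\tag{2.1}$$

$$L_{2,h}(k)=\sigma^2\Big[2\lambda^2+\operatorname{tr}\Big\{\Gamma^{-1}\lim_{t\to\infty}\operatorname{cov}\Big(\sum_{l=0}^{h-1}b_l\mathbf s_{t+l}\Big)\Big\}\Big].\tag{2.2}$$

An incorrect predictor has loss $\infty$. When $k=1$, blocks of dimension $k-1$ are absent and their traces are zero.

To interpret the losses as MSPEs we need the smoothness condition (2.1) of [7]. It says that, for some $C,\kappa>0$,

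$$P\Big(a\le\sum_{l=1}^mc_l\varepsilon_{t+1-l}\le a+u\Big)\le Cu^\kappa\tag{2.3}$$

for all real $a$, all $u>0$, all $1\le m\le t$ and all unit vectors $(c_1,\dots,c_m)'$.

**Theorem 2.1.** *Suppose that the noise is independent and satisfies (1.2) and (2.3). Let $(k,j)$ be correct, with $\nu>2(h+1)$ if $j=1$ and $\nu>4$ if $j=2$. Then*

$$n\Big[E\{x_{n+h}-\hat x_{n+h}(k,j)\}^2-\sigma^2\sum_{l=0}^{h-1}b_l^2\Big]\to L_{j,h}(k).$$

**Remark 1.** This contains Theorems 2.2 and 2.3 of [7], which require $\nu>\max\{8,2(h+2)\}$ and $\nu>8$, respectively. Under (1.2) alone the MSPEs need not be finite. The losses are then understood as (2.1) and (2.2), as in equations (3.6) and (3.8) of [7]. Sections 3 and 4 do not use Theorem 2.1.

## 3. Selection by multistep accumulated prediction errors

Fix $K\ge p_1$ and consider the candidates $(k,j)$ with $1\le k\le K$ and $j=1,2$. Let $m_h$ be the first time from which they are all defined. It is almost surely finite by (A.3) below. Set

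$$\mathrm{APE}_{n,h}(k,j)=\sum_{t=m_h}^{n-h}\{x_{t+h}-\hat x_{t+h}(k,j)\}^2.$$

A selection rule is *asymptotically efficient* if, with probability 1, it selects a candidate of minimal loss for all large $n$. The rule of Ing [6], called Procedure I, is as follows.

**Step 1.** Let $\hat p_n$ minimize $\mathrm{APE}_{n,1}(k,2)$ over $1\le k\le K$.

**Step 2.** Minimize $\mathrm{APE}_{n,h}(k,1)$ over $\hat p_n\le k\le K$, and $\mathrm{APE}_{n,h}(k,2)$ over $1\le k\le K$.

**Step 3.** Select the plug-in minimizer if its APE is strictly smaller. Otherwise select the direct minimizer.

We first describe the APEs of correct and of underfitted predictors.

**Theorem 3.1.** *Assume (1.1) and (1.2). If $(k,j)$ is correct, then*

$$\mathrm{APE}_{n,h}(k,j)-\sum_{t=m_h}^{n-h}\eta_t^2=L_{j,h}(k)\log n+o(\log n)\quad\text{a.s.}$$

**Theorem 3.2.** *Assume (1.1) and (1.2). If $k<p_h$, there is a constant $\tau_k>0$ such that*

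$$\frac1n\Big\{\mathrm{APE}_{n,h}(k,2)-\sum_{t=m_h}^{n-h}\eta_t^2\Big\}\to\tau_k\quad\text{a.s.}$$

These statements contain Theorems 3.1–3.3 of [7] and lead to the main result.

**Theorem 3.3.** *Assume (1.1) and (1.2), and let $K\ge p_1$. Then Procedure I is asymptotically efficient.*

**Remark 2.** Remarks 2 and 3 of [7] identify two obstacles to using the recursion of [9]. The matrix that converts the one-step error into the plug-in error has no constant almost sure limit, and the score of the direct estimator is not a martingale. Lemma A.3 removes both. The first disappears after normalization. The second disappears when the score is regrouped by innovations, a device familiar from weak limit theory.

## 4. Selection by information criteria

Ing, Lin and Yu [7] also proposed criteria with better finite-sample behavior. Let $\hat\sigma_n^2(h,k,j)$ be the residual sum of squares over $K\le t\le n-h$, divided by $n-h-K$. The residuals are $x_{t+h}-\mathbf x_t'\hat A_n^h\mathbf e$ for $j=1$ and $x_{t+h}-\mathbf x_t'\check{\mathbf a}_n(h,k)$ for $j=2$.

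Put $\tilde\sigma_n^2=\hat\sigma_n^2(1,K,2)$, and let $\hat b_l$ be $\mathbf e'\hat A_n^l\mathbf e$ computed with order $K$. For order $k$, define

$$X_n=\sum_{t=k}^{n-h}\mathbf x_t\mathbf x_t',\qquad \hat L_n=\sum_{l=0}^{h-1}\hat b_l\hat A_n^{h-1-l},\qquad \mathbf z_t=\sum_{l=0}^{h-1}\hat b_l\mathbf x_{t+l}.$$

The criteria, called PMIC and DMIC in [7], are

$$\mathrm{IC}_{n,h}(k,1)=\hat\sigma_n^2(h,k,1)+\operatorname{tr}(X_n\hat L_nX_n^{-1}\hat L_n')\,\tilde\sigma_n^2C_n,\tag{4.1}$$

$$\mathrm{IC}_{n,h}(k,2)=\hat\sigma_n^2(h,k,2)+\operatorname{tr}\Big(X_n^{-1}\sum_{t=k}^{n-2h+1}\mathbf z_t\mathbf z_t'\Big)\tilde\sigma_n^2C_n,\tag{4.2}$$

where $C_n\to0$ and $\liminf nC_n/\log n>0$. Procedure II is Procedure I with IC in place of APE. The next result is Theorem 4.1 of [7].

**Theorem 4.1.** *Under the assumptions of Theorem 3.3, Procedure II is asymptotically efficient.*

## Appendix A

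In Appendices A and B, limits and order symbols hold almost surely, and implied constants may be random. The non-random exponent $\delta\in(0,1/2)$ may decrease from line to line. We fix $\gamma\in(1/\nu,1/2)$. Sums start at $0$ unless indicated, and the finitely many terms involving an undefined inverse are set to zero.

A *filter* means a fixed linear combination of finitely many of $s_t,s_{t-1},\dots$. We shall use the fact that a sequence bounded in $L^\nu$ is $O(n^{1/2-\delta})$, which follows from Markov's inequality and the Borel–Cantelli lemma.

The first lemma is a variant of Lemma 1 of Wei [12].

**Lemma A.1.** *Let $r>1$ and $\rho=\min(r,2)$. Let $\{\xi_t\}$ and $\{u_t\}$ be adapted, with $E(\xi_{t+1}\mid\mathcal F_t)=0$ and $E(|\xi_{t+1}|^r\mid\mathcal F_t)\le C$. Put $U_n=2+\sum_{t<n}|u_t|^\rho$. Then, for every $\theta>1/r$,*

$$\sum_{t<n}u_t\xi_{t+1}=O\big(U_n^{1/\rho}\log^\theta U_n\big).$$

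**Proof.** For $m\ge1$, let $v_t=u_t1\{U_{t+1}\le2^m\}$. This is $\mathcal F_t$-measurable, and $\sum_t|v_t|^\rho\le2^m$. Since $\rho\le2$, Hölder's inequality gives

$$\Big(\sum_tv_t^2\xi_{t+1}^2\Big)^{r/2}\le\Big(\sum_t|v_t\xi_{t+1}|^\rho\Big)^{r/\rho}\le2^{m(r/\rho-1)}\sum_t|v_t|^\rho|\xi_{t+1}|^r.$$

The right side has mean at most $C2^{mr/\rho}$. By the Burkholder–Davis–Gundy inequality [2], $E\sup_n|\sum_{t<n}v_t\xi_{t+1}|^r$ is at most a constant times the mean of the left side. The supremum therefore exceeds $2^{m/\rho}m^\theta$ with probability $O(m^{-r\theta})$. Apply the Borel–Cantelli lemma and take $m=\lceil\log_2U_n\rceil$. ∎

Write $H_n=\sum_{t<n}x_t^2$.

**Lemma A.2.** *For fixed integers $i$ and $l$:*

(a) $s_n=O(n^{1/2-\delta})$ *and* $\sum_{t<n}s_{t+i}s_{t+l}=n\lim_tEs_{t+i}s_{t+l}+O(n^{1-\delta})$;

(b) $x_n=O(n^{1/2}\log n)$ *and* $H_n^{-1}=O(n^{-2}\log^2n)$;

(c) $\sum_{t<n}x_{t+i}s_{t+l}=O(n\log^2n)$.

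**Proof.** (a) Lemma A.1 with $\xi_t=\varepsilon_t^2-\sigma^2$ and $r=\nu/2$ gives

$$\sum_{t\le n}\varepsilon_t^2=n\sigma^2+O(n^{1-\delta}).\tag{A.1}$$

The series $s_t$ is a moving average of the noise with absolutely summable coefficients. Hence it is bounded in $L^\nu$, and $\sum_{t\le n}s_t^2=O(n)$.

For this part take $k-1\ge\max(p,1)$, so that $\mathbf s_{t+1}=S'\mathbf s_t+\mathbf e\varepsilon_{t+1}$. Average the outer products of this equation, using Lemma A.1 for the mixed terms. The matrix $\Gamma_n=n^{-1}\sum_{t<n}\mathbf s_t\mathbf s_t'$ then satisfies

$$\Gamma_n-S'\Gamma_nS=\sigma^2\mathbf e\mathbf e'+O(n^{-\delta}).$$

The matrix $\Gamma$ satisfies the same equation without the error. The map $X\mapsto X-S'XS$ is invertible, since $S$ has spectral radius below 1. Thus $\Gamma_n=\Gamma+O(n^{-\delta})$. As $k$ can be arbitrarily large, (a) follows.

(b) Let $N_t=\sum_{j\le t}\varepsilon_j$. Summing the equation for $s_t$ gives $N_t=x_t-\sum_j\alpha_jx_{t-j}$. Hence

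$$N_t-\alpha(1)x_t\ \text{ is a filter},\qquad N_t^2=\sum_{j\le t}\varepsilon_j^2+2\sum_{j<t}N_j\varepsilon_{j+1}.\tag{A.2}$$

Lemma A.1 gives $N_n=O(n^{1/2}\log n)$. Since $\alpha(1)\neq0$, the same bound holds for $x_n$.

Put $V_n=2+\sum_{t<n}N_t^2$, so that $\log V_n=O(\log n)$. Sum the identity in (A.2) over $t<n$. By (A.1) and Lemma A.1,

$$V_n\ge\{\sigma^2/2+o(1)\}n^2-O(nV_n^{1/2}\log n).$$

This forces $\liminf V_n^{1/2}n^{-1}\log n>0$. The triangle inequality gives $|\alpha(1)|H_n^{1/2}\ge V_n^{1/2}-O(n^{1/2})$, which proves (b).

(c) For $i=l$, sum the identity $2x_ts_t=x_t^2-x_{t-1}^2+s_t^2$. In general, $x_{t+i}-x_{t+l}$ is a signed sum of $|i-l|$ differences, and its contribution is $O(n)$ by (a). ∎

We now introduce the normalization. Let

$$\mathbf y_t=\begin{pmatrix}\mathbf s_t\\x_t\end{pmatrix}=T\mathbf x_t,\qquad D_n=\operatorname{diag}(\sqrt n\,I_{k-1},\sqrt{H_n}),\qquad R=\operatorname{diag}(\Gamma,1),$$

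where $T$ is a fixed invertible matrix. Part (c) gives $\sum_{t<n}x_{t+i}x_{t+l}=H_n+O(n\log^2n)$. Lemma A.2 therefore yields

$$D_n^{-1}\sum_{t<n}\mathbf y_{t+i}\mathbf y_{t+l}'\,D_n^{-1}=\operatorname{diag}\big(\lim_tE\mathbf s_{t+i}\mathbf s_{t+l}',\,1\big)+O(n^{-\delta}).\tag{A.3}$$

It also yields $D_n^{-1}\mathbf y_{n+i}=O(n^{-\delta})$, so a bounded number of terms may be added or removed at either end of the sum in (A.3).

Let $\mathbf v_t$ be any $(k-1)$-vector of filters, and put $\Omega=\lim_tE\mathbf v_t\mathbf v_t'$. Then

$$\sum_{1\le t\le n}\frac{\mathbf v_t\mathbf v_t'}t=\{\Omega+o(1)\}\log n,\qquad \sum_{t\le n}\frac{x_t^2}{H_t}=\{2+o(1)\}\log n.\tag{A.4}$$

The first relation follows from (a) by partial summation. For the second, (b) gives $x_t^2/H_t\to0$ and $\log H_n\sim2\log n$, while $\log H_{t+1}-\log H_t=\log(1+x_t^2/H_t)$. In particular, $\sum_{t\le n}\|D_t^{-1}\mathbf y_t\|^2=O(\log n)$.

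Finally, set $\mathbf w_t=(\mathbf v_t',\lambda x_t)'$ and $\mathbf m_n=\sum_{t<n}\mathbf w_t\varepsilon_{t+1}$. Applying Lemma A.1 to each coordinate gives

$$D_n^{-1}\mathbf m_n=O(\log^\gamma n).\tag{A.5}$$

The next lemma puts both methods in the same form.

**Lemma A.3.** *If $(k,j)$ is correct, then $\hat x_{n+h}(k,j)=E(x_{n+h}\mid\mathcal F_n)+\mathbf y_n'\boldsymbol\theta_n$, where*

$$D_n\boldsymbol\theta_n=R^{-1}D_n^{-1}\mathbf m_n+O(n^{-\delta}).\tag{A.6}$$

*Here $\mathbf v_t=\Gamma M\Gamma^{-1}\mathbf s_t$ if $j=1$, and $\mathbf v_t=\sum_{l=0}^{h-1}b_l\mathbf s_{t+1-h+l}$ if $j=2$. In both cases,*

$$L_{j,h}(k)=\sigma^2\{2\lambda^2+\operatorname{tr}(\Gamma^{-1}\Omega)\}.$$

**Proof.** The last assertion follows by substitution in (2.1) and (2.2). Take $\boldsymbol\theta_n$ to be $(T')^{-1}$ times the error in the estimated $h$-step coefficient vector.

*Direct method.* Here $\boldsymbol\theta_n=(\sum_{t=k}^{n-h}\mathbf y_t\mathbf y_t')^{-1}\sum_{t=k}^{n-h}\mathbf y_t\eta_t$. Collecting the coefficient of each innovation gives

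$$\sum_{t=k}^{n-h}\mathbf y_t\eta_t=\sum_{t<n}\Big(\sum_{l=0}^{h-1}b_l\mathbf y_{t+1-h+l}\Big)\varepsilon_{t+1}+\text{end terms}.$$

Apart from fixed initial terms, the end terms are a bounded number of multiples of $\mathbf y_i\varepsilon_{t+1}$ with $n-h<i\le t<n$. Since $i\le t$, the product $\mathbf s_i\varepsilon_{t+1}$ is bounded in $L^\nu$, and is therefore $O(n^{1/2-\delta})$. Also $x_i\varepsilon_{t+1}=O(n^{1-\delta})$.

The vector in parentheses equals $\mathbf w_t$, except for an added filter in its last coordinate. By Lemma A.1, that filter contributes $O(n^{1/2}\log n)$ to the sum. Hence

$$D_n^{-1}\sum_{t=k}^{n-h}\mathbf y_t\eta_t=D_n^{-1}\mathbf m_n+O(n^{-\delta}).\tag{A.7}$$

Now (A.6) follows from (A.3) and (A.5).

*Plug-in method.* Let $\boldsymbol\beta_n=(T')^{-1}\{\check{\mathbf a}_n(1,k)-\mathbf a\}$. The case just proved, with $h=1$, gives

$$D_n\boldsymbol\beta_n=R^{-1}D_n^{-1}\sum_{t<n}\mathbf y_t\varepsilon_{t+1}+O(n^{-\delta})=O(\log^\gamma n).$$

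We have $\hat A_n-A=T'\boldsymbol\beta_n\mathbf e'$. Moreover, the noise-free recursion maps $(\mathbf s_t,x_t)$ to $(S'\mathbf s_t,\,x_t+\boldsymbol\alpha'\mathbf s_t)$. Consequently

$$B_n:=(T')^{-1}\hat A_nT'=\begin{pmatrix}S&\boldsymbol\alpha\\ \mathbf 0'&1\end{pmatrix}+\boldsymbol\beta_n(T\mathbf e)'.\tag{A.8}$$

Conjugation by $D_n$ multiplies the block $\boldsymbol\alpha$ by $(n/H_n)^{1/2}$. It turns the last term into $(D_n\boldsymbol\beta_n)(D_n^{-1}T\mathbf e)'$. Both are $O(n^{-\delta})$, so

$$D_nB_nD_n^{-1}=\operatorname{diag}(S,1)+O(n^{-\delta}).\tag{A.9}$$

The identity $\hat A_n^h-A^h=\sum_{l=0}^{h-1}\hat A_n^{h-1-l}(\hat A_n-A)A^l$ and the relation $\mathbf e'A^l\mathbf e=b_l$ give

$$\boldsymbol\theta_n=\sum_{l=0}^{h-1}b_lB_n^{h-1-l}\boldsymbol\beta_n.\tag{A.10}$$

Thus $D_n\boldsymbol\theta_n=\operatorname{diag}(M,\lambda)D_n\boldsymbol\beta_n+O(n^{-\delta})$. This is (A.6), because $\operatorname{diag}(M,\lambda)R^{-1}=R^{-1}\operatorname{diag}(\Gamma M\Gamma^{-1},\lambda)$ and the last factor commutes with $D_n$. ∎

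The recursion in the next proof is that of Lai and Wei [9]. As in Ing [6], the martingale weights may differ from the regressors.

**Lemma A.4.** *Let $G_n=\sum_{t<n}\mathbf y_t\mathbf y_t'$ and $u_n=\mathbf y_n'G_n^{-1}\mathbf m_n$. For any vector of filters $\mathbf v_t$,*

$$\sum_{t<n}u_t^2=\sigma^2\{2\lambda^2+\operatorname{tr}(\Gamma^{-1}\Omega)\}\log n+o(\log n).$$

**Proof.** Put $Q_t=\mathbf m_t'G_t^{-1}\mathbf m_t$ and $q_t=\mathbf w_t'G_{t+1}^{-1}\mathbf w_t$. By (A.3) and (A.5), $Q_n=O(\log^{2\gamma}n)=o(\log n)$. By (A.3),

$$q_t=\{1+o(1)\}\Big(\frac{\mathbf v_t'\Gamma^{-1}\mathbf v_t}t+\lambda^2\frac{x_t^2}{H_t}\Big).$$

Thus $q_t\to0$, and (A.4) gives

$$\sum_{t<n}q_t=\{2\lambda^2+\operatorname{tr}(\Gamma^{-1}\Omega)\}\log n+o(\log n).\tag{A.11}$$

Once $G_t$ is invertible, the rank-one inversion formula for $G_{t+1}=G_t+\mathbf y_t\mathbf y_t'$ gives

$$\frac{u_t^2}{1+\mathbf y_t'G_t^{-1}\mathbf y_t}=Q_t-Q_{t+1}+\sigma^2q_t+q_t(\varepsilon_{t+1}^2-\sigma^2)+2(\mathbf w_t'G_{t+1}^{-1}\mathbf m_t)\varepsilon_{t+1}.\tag{A.12}$$

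Sum this over $t<n$. The $Q$ terms telescope to $o(\log n)$. The last two terms have $\mathcal F_t$-measurable coefficients, so Lemma A.1 applies to them.

For the first of these, $\rho=\min(\nu/2,2)>1$ and $\sum_{t<n}q_t^\rho=O(\log n)$. Its sum is therefore $o(\log n)$. For the second, the Cauchy–Schwarz inequality gives

$$\sum_{t<n}(\mathbf w_t'G_{t+1}^{-1}\mathbf m_t)^2\le\sum_{t<n}q_tQ_t=O(\log^{1+2\gamma}n).$$

Its sum is also $o(\log n)$, because $\gamma<1/2$. Finally, $\mathbf y_t'G_t^{-1}\mathbf y_t\to0$, and the result follows from (A.11). ∎

**Proof of Theorem 3.1.** For any candidate, put $d_t=\hat x_{t+h}(k,j)-E(x_{t+h}\mid\mathcal F_t)$. The prediction error is $\eta_t-d_t$, and $d_t$ is $\mathcal F_t$-measurable. Applying Lemma A.1 to each of the $h$ martingales that make up $\sum_td_t\eta_t$ gives

$$\mathrm{APE}_{n,h}(k,j)-\sum_{t=m_h}^{n-h}\eta_t^2=\{1+o(1)\}\sum_{t\le n-h}d_t^2+O(1).\tag{A.13}$$

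If $(k,j)$ is correct, then (A.3), (A.5) and (A.6) show that $d_t-u_t=O(t^{-\delta})\|D_t^{-1}\mathbf y_t\|$. These differences are square summable, since $\sum_{t\le n}\|D_t^{-1}\mathbf y_t\|^2=O(\log n)$. Lemma A.4 and the triangle inequality now give

$$\sum_{t\le n}d_t^2=L_{j,h}(k)\log n+o(\log n).\tag{A.14}$$

Substitute this in (A.13). ∎

**Proof of Theorem 3.2.** Since $x_t$ is a regressor, the direct predictor is $x_n$ plus the forecast obtained by regressing $x_{t+h}-x_t=s_{t+1}+\dots+s_{t+h}$ on $\mathbf y_t$. Put $\boldsymbol\psi=\Gamma^{-1}\lim_tE\mathbf s_t(x_{t+h}-x_t)$. By Lemma A.2 and (A.3), the coefficient vector of this regression is

$$(\boldsymbol\psi',0)'+\boldsymbol\zeta_n,\qquad\text{where }D_n\boldsymbol\zeta_n=O(n^{1/2-\delta}).\tag{A.15}$$

On the other hand, the recursion for $s_t$ and the definition of $p_h$ give

$$E(x_{t+h}\mid\mathcal F_t)=x_t+\boldsymbol\phi'\mathbf s_t(p_h-1),$$

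where the last entry of $\boldsymbol\phi$ is non-zero. Hence $d_t=f_t+\mathbf y_t'\boldsymbol\zeta_t$, with $f_t=\boldsymbol\psi'\mathbf s_t-\boldsymbol\phi'\mathbf s_t(p_h-1)$.

Because $k<p_h$, the filter $f_t$ is non-zero. Therefore $n^{-1}\sum_{t\le n}f_t^2\to\tau_k:=\lim_tEf_t^2>0$. Also $\sum_{t\le n}(\mathbf y_t'\boldsymbol\zeta_t)^2=O(n^{1-2\delta}\log n)=o(n)$. Apply (A.13). ∎

**Proof of Theorem 3.3.** For $k\ge p_1$ we have $L_{2,1}(k)=(k+1)\sigma^2$. Theorems 3.1 and 3.2 with $h=1$ thus give $\hat p_n=p_1$ for all large $n$. From then on, Steps 2 and 3 minimize the APE over the correct plug-in predictors and all the direct predictors.

This finite set contains every candidate of finite loss. Within it, Theorems 3.1 and 3.2 show that a strictly smaller loss eventually gives a strictly smaller APE. The selected candidate therefore has minimal loss for all large $n$. ∎

## Appendix B

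**Proof of Theorem 4.1.** Put $\bar\sigma_n^2=(n-h-K)^{-1}\sum_{t=K}^{n-h}\eta_t^2$, which is $O(1)$.

The residuals of a correct predictor are $\eta_t-\mathbf y_t'\boldsymbol\theta_n$. By (A.5)–(A.7), both $D_n\boldsymbol\theta_n$ and $D_n^{-1}\sum_{t=K}^{n-h}\mathbf y_t\eta_t$ are $O(\log^\gamma n)$. Expanding the squares and using (A.3), we obtain

$$\hat\sigma_n^2(h,k,j)=\bar\sigma_n^2+O(n^{-1}\log^{2\gamma}n)=\bar\sigma_n^2+o(C_n).$$

The case $h=1$, $k=K$ gives $\tilde\sigma_n^2\to\sigma^2$. Since $\boldsymbol\beta_n\to0$ at order $K$, we also have $\hat b_l\to b_l$.

The traces in (4.1) and (4.2) are unchanged when the regressors are transformed by $D_n^{-1}T$. Under this transformation, (A.3) and (A.9) show that:

- $X_n$ converges to $R$;
- for $j=1$, $\hat L_n$ converges to $\operatorname{diag}(M,\lambda)$;
- for $j=2$, $\sum_t\mathbf z_t\mathbf z_t'$ converges to $\operatorname{diag}(\Omega,\lambda^2)$.

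Thus every correct predictor satisfies

$$\mathrm{IC}_{n,h}(k,j)=\bar\sigma_n^2+C_n\{L_{j,h}(k)-\sigma^2\lambda^2+o(1)\}.\tag{B.1}$$

For a direct predictor with $k<p_h$, the residuals are $\eta_t-f_t-\mathbf y_t'\boldsymbol\zeta_n$. Lemma A.1 gives $\sum_{t\le n}f_t\eta_t=o(n)$, while (A.3) and (A.15) give $\sum_{t\le n}(\mathbf y_t'\boldsymbol\zeta_n)^2=o(n)$. The penalty is non-negative, so

$$\liminf_{n\to\infty}\{\mathrm{IC}_{n,h}(k,2)-\bar\sigma_n^2\}\ge\tau_k>0.\tag{B.2}$$

Since $C_n\to0$, the proof of Theorem 3.3 applies with (B.1) and (B.2) in place of Theorems 3.1 and 3.2. ∎

## Appendix C

Here the noise is independent and $\{\mathcal F_t\}$ is its natural filtration. Let $\bar D_n=\operatorname{diag}(\sqrt n\,I_{k-1},n)$ and $\bar R_n=\bar D_n^{-1}\sum_{t=k}^{n-h}\mathbf y_t\mathbf y_t'\,\bar D_n^{-1}$. The following proof combines the spacing argument of Ing [4] and Ing and Sin [8] with a covering of the sphere, as in Findley and Wei [3].

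**Lemma C.1.** *Under (1.2) and (2.3), $\limsup_nE\|\bar R_n^{-1}\|^q<\infty$ for every $q>0$.*

**Proof.** Fix an integer $m\ge1$, and put $\ell=\lfloor n/(m+2)\rfloor$ and $\bar{\mathbf y}_t=\sqrt n\,\bar D_n^{-1}\mathbf y_t$. For $t>\ell$, the vector $\bar{\mathbf y}_t-E(\bar{\mathbf y}_t\mid\mathcal F_{t-\ell})$ is linear in $\varepsilon_{t-\ell+1},\dots,\varepsilon_t$. Its covariance matrix does not depend on $t$. Since $b_l\to1/\alpha(1)$ and the moving average coefficients of $s_t$ are summable, this covariance tends to the positive definite matrix

$$\operatorname{diag}\big(\Gamma,\ \sigma^2/\{(m+2)\alpha(1)^2\}\big).$$

For large $n$, (2.3) therefore gives $P(|\mathbf c'\bar{\mathbf y}_t|\le u\mid\mathcal F_{t-\ell})\le Cu^\kappa$, uniformly over unit vectors $\mathbf c$.

Let $Z_t=\sum_{i=1}^m(\mathbf c'\bar{\mathbf y}_{t+i\ell})^2$ for $1\le t\le\ell$. Successive conditioning gives $P(Z_t\le u)\le Cu^{m\kappa/2}$. We have $\mathbf c'\bar R_n\mathbf c\ge n^{-1}\sum_{t=1}^\ell Z_t$. So if $\mathbf c'\bar R_n\mathbf c\le u$, at least half of the $Z_t$ are at most $2un/\ell$. Markov's inequality yields

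$$P(\mathbf c'\bar R_n\mathbf c\le u)\le Cu^{m\kappa/2}.$$

For $0<u<1$, take a net of the unit sphere with mesh $u^{q+1}$ and at most $Cu^{-k(q+1)}$ points. If $\lambda_{\min}(\bar R_n)\le u$ and $\|\bar R_n\|\le u^{-q}$, then $\mathbf c'\bar R_n\mathbf c\le3u$ at some point of the net. Since $E\|\bar R_n\|$ is bounded,

$$P\{\lambda_{\min}(\bar R_n)\le u\}\le Cu^q+Cu^{m\kappa/2-k(q+1)}.$$

For large $m$ the right side is at most $Cu^q$. As $q$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 2.1.** The MSPE equals $E\eta_n^2+Ed_n^2$, so we must show that $nEd_n^2\to L_{j,h}(k)$.

*Uniform integrability.* By Burkholder's and Minkowski's inequalities, $\sqrt n\,\bar D_n^{-1}\mathbf y_n$ is bounded in $L^\nu$. So are the normalized scores $\bar D_n^{-1}\sum_{t=k}^{n-h}\mathbf y_t\eta_t$, including the one for $h=1$. By Lemma C.1, $\bar D_n\boldsymbol\beta_n$ and the direct version of $\bar D_n\boldsymbol\theta_n$ are eventually bounded in $L^r$ for each $r<\nu$. For the plug-in version, (A.8) and (A.10) give

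$$\|\bar D_n\boldsymbol\theta_n\|\le C(1+\|\bar D_n\boldsymbol\beta_n\|)^h.$$

Hölder's inequality and the assumptions on $\nu$ now give $r>2$ and $n_0$ such that

$$\sup_{n\ge n_0}E|\sqrt n\,d_n|^r<\infty.\tag{C.1}$$

*Existence of the limit.* By (A.6), $\sqrt n\,d_n=\mathbf s_n'\mathbf J_n+Y_n+o_p(1)$, where

$$\mathbf J_n=n^{-1/2}\Gamma^{-1}\sum_{t<n}\mathbf v_t\varepsilon_{t+1},\qquad Y_n=\frac{\lambda\sqrt n\,x_n}{H_n}\sum_{t<n}x_t\varepsilon_{t+1}.$$

Put $n^*=n-\lfloor\sqrt n\rfloor$ and $\tilde{\mathbf s}_n=\mathbf s_n-E(\mathbf s_n\mid\mathcal F_{n^*})$. Both $\mathbf s_n-\tilde{\mathbf s}_n$ and $\mathbf J_n-\mathbf J_{n^*}$ tend to zero in $L^2$.

By the invariance principle under Lyapunov's condition [1], $N_{\lfloor n\,\cdot\rfloor}/(\sigma\sqrt n)$ converges weakly to a standard Brownian motion $W$. Hence (A.1) and (A.2) show that $(Y_n,Y_{n^*})$ converges in law to $(Y,Y)$, where

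$$Y=\frac{\lambda\sigma W(1)\{W(1)^2-1\}}{2\int_0^1W(u)^2\,du}.$$

Consequently $\sqrt n\,d_n=\tilde{\mathbf s}_n'\mathbf J_{n^*}+Y_{n^*}+o_p(1)$.

The two leading terms are eventually bounded in $L^r$ for some $r>2$, because $\nu>4$ and $H_n/n^2\ge\lambda_{\min}(\bar R_n)$. The vector $\tilde{\mathbf s}_n$ is centered and independent of $\mathcal F_{n^*}$, and its covariance tends to $\Gamma$. Together with (C.1), this gives

$$nEd_n^2\to\sigma^2\operatorname{tr}(\Gamma^{-1}\Omega)+EY^2.$$

*Value of the limit.* We use the device of Ing and Sin [8, Corollary 1]. By (C.1) and Minkowski's inequality, $(\log n)^{-1}\sum_{t=n_0}^nd_t^2$ is bounded in $L^{r/2}$. By (A.14) it tends almost surely to $L_{j,h}(k)$, so its mean has the same limit. That mean also tends to $\lim_n nEd_n^2$, which completes the proof. ∎
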